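\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\Ga}{\Gamma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{On Uniqueness in Limited Data Spherical Radon Transform: Finite Energy and Unbounded Observation Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a function $f\in L^p(\R^n)$ is determined by its integrals over the spheres centered on a small piece of an algebraic hypersurface. Nothing is assumed about the support or the moments of $f$. For $1\le p\le 2$ and all $n\ge2$, we prove uniqueness for the graph of every nonlinear polynomial, for the nonzero level sets of homogeneous polynomials of degree at least two, and for every algebraic hypersurface that is asymptotic to a smooth cone and differs from it. In each asymptotic class of hypersurfaces, at most countably many fail to give uniqueness. An irreducible quadric fails exactly when it is a harmonic cone. The restriction $p\le2$ is sharp: we construct a nonzero smooth function in weak $L^2(\R^3)$, and in $L^p$ for all $p>2$, whose spherical integrals vanish for all centers on the hyperbolic paraboloid $x_3=x_1x_2$. Thus the conical description of non-uniqueness sets conjectured by Agranovsky and Quinto holds for the above surfaces on the whole finite energy space, and breaks down immediately beyond it.
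\end{abstract}

\section{Introduction}\label{S:intro}
Let $\Ga\subset\R^n$, $n\ge2$, be a set of detectors. The spherical Radon transform of a locally integrable function $f$, with centers on $\Ga$, is
$$\mR f(z,r)=\int_{|y-z|=r}f(y)\,d\sigma(y),\qquad z\in\Ga,\quad r>0.$$
For each $z$ it is defined for almost every $r$. It models the measurements in thermo/photoacoustic tomography, where $f$ is the initial pressure and $\|f\|_{L^2}^2$ is proportional to the energy of the wave (see \cite{KK}). We call $\Ga$ an {\bf injectivity set} for a class of functions if $f=0$ is the only member of the class with $\mR f(z,\cdot)=0$ for all $z\in\Ga$.

\medskip

In limited data problems, $\Ga$ is a piece of a hypersurface. The artifacts created by the edge of such a piece were located by Frikel and Quinto \cite{FQ}. Their strength was found by Nguyen \cite{Ng} for flat surfaces, and in \cite{BFN} for curved ones. In these works $f$ has compact support on one side of the surface, and uniqueness is not in doubt. Without this assumption one meets the strongest possible artifact: a nonzero image that gives no data. A flat detector does not see any function that is odd with respect to its plane. We study which other surfaces have this defect.

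\medskip

For {\bf compactly supported} functions, Agranovsky and Quinto \cite{AQ} solved the problem in the plane. They conjectured that in $\R^n$ every non-injectivity set lies, apart from an algebraic set of codimension two, in a translate of the zero set of a nonzero homogeneous harmonic polynomial. A cone contained in such a translate is called a {\bf harmonic cone}. Among cones, these are the only non-injectivity sets \cite{AVZ}, so the difficulty is to show that a non-injectivity hypersurface is a cone. Results in this direction cover finitely supported data \cite{AQ2}, surfaces with a double normal such as hyperboloids \cite{AQ,Ag}, and ruled surfaces in $\R^3$ \cite{Ag}; see also \cite{FPR,AK}. They rely on extreme points of the support of $f$, and on the polynomials $|x|^{2k}*f$.

\medskip

For $f\in L^p(\R^n)$, neither tool is available. Agranovsky, Berenstein and Kuchment \cite{ABK} proved that the boundary of a {\bf bounded} domain is an injectivity set for $L^p$ when $p\le 2n/(n-1)$, and that a sphere is not one for larger $p$. This rests on the conservation of energy in the enclosed domain. Kuchment and Kunyansky \cite{KK} point out that no analog is known for non-closed surfaces, other than pieces of closed analytic ones. Our goal is to prove such analogs in all dimensions.

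\medskip

Let $1\le p\le2$. We show that an arbitrarily small smooth piece of each of the following irreducible hypersurfaces is an injectivity set for $L^p$:
\begin{itemize}
\item[1)] all but countably many members of any asymptotic class of algebraic hypersurfaces (Theorem~\ref{T:Main1}~a));
\item[2)] every member of the class of a cone, except possibly the cone itself (Theorem~\ref{T:Main1}~b));
\item[3)] every nonzero level set of a homogeneous polynomial of degree at least two (Theorem~\ref{T:Main1}~c));
\item[4)] the graph of every polynomial of degree at least two, and every quadric that is not a harmonic cone (Theorem~\ref{T:Main2}).
\end{itemize}
We then show that the hyperbolic paraboloid $x_3=x_1x_2$ is not an injectivity set for $L^p$ for any $p>2$, and we give non-conical examples of arbitrarily high degree (Theorem~\ref{T:Main3}). The critical exponent of this paraboloid is therefore exactly $2$, whereas a sphere in $\R^3$ has critical exponent $3$. We do not settle the Agranovsky--Quinto conjecture itself. Section~\ref{S:Re} describes what is left open.

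\medskip

The proofs work at one frequency at a time. We divide a solution of the Helmholtz equation by the polynomial that defines the surface. The spectrum of the quotient lies in a ball, while that of the solution lies on the boundary sphere. This yields an orthogonality relation between solutions that vanish on \emph{different} surfaces, and the relation prevents the surfaces from moving. Division of entire functions is a classical tool in Rellich type theorems \cite{Ho73}. We also use estimates of Agmon and H\"ormander \cite{AH} and of Tr\`eves \cite{Tr}. Zero sets of a single solution have been studied under the name of Heisenberg uniqueness pairs; see \cite{FGJ}, and see \cite{Sr} for cones and for a paraboloid with symmetric densities. Our counterexample uses a fact from line geometry: the paraboloid is the bisector of infinitely many pairs of lines, which sweep out Pl\"ucker's conoid (see \cite{St}).

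\medskip

Section~\ref{S:class} treats asymptotic classes, Section~\ref{S:graph} graphs and quadrics, and Section~\ref{S:non} the range $p>2$. Open questions are collected in Section~\ref{S:Re}. The Appendix contains the estimates and the division lemma that we need.

\section{Surfaces with prescribed behavior at infinity}\label{S:class}
For a real polynomial $P$ of degree $m\geq1$, let $Z(P)\subset\R^n$ be its zero set and $P_m$ its homogeneous part of degree $m$. Put
$$P^\lambda(x)=\lambda^mP(x/\lambda),\qquad\lambda>0.$$
Suppose that $P$ has no repeated factors. A set $\Ga\subset Z(P)$ is an {\bf aperture} of $P$ if, for each real irreducible factor $q$ of $P$, it contains a neighborhood in $Z(q)$ of some point $z\in Z(q)$ with $\nabla q(z)\ne0$. For irreducible $P$, any small regular piece of $Z(P)$ is an aperture. We call $P$ {\bf exceptional} if it has an aperture which is not an injectivity set for $L^p$, for some $p\in[1,2]$.

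\medskip

Let $f\in L^p$, $1\le p\le\infty$, and $z\in\R^n$. By polar coordinates and the injectivity of the Laplace transform, the following are equivalent:
\begin{itemize}
\item[(i)] $\mR f(z,\cdot)=0$;
\item[(ii)] $(f*\varphi)(z)=0$ for all radial Schwartz functions $\varphi$;
\item[(iii)] $(f*e^{-s|\cdot|^2})(z)=0$ for all $s>0$.
\end{itemize}
Convolution with a Gaussian preserves (ii), and it maps $L^p$ injectively into $L^2$ if $p\le2$. So we may always take $p=2$ in the definition of an exceptional polynomial.

\medskip

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The {\bf Herglotz wave} with density $g\in L^2(\Sp^{n-1})$ is the entire function
$$Eg(x)=\int_{\Sp^{n-1}}e^{ix\cdot\omega}g(\omega)\,d\sigma(\omega).$$
It solves $(\Delta+1)Eg=0$, and it vanishes identically only if $g=0$. We say that $P$ {\bf divides} $Eg$ if $Eg=PV$ with $V$ entire on $\C^n$.

\begin{prop}\label{P:reduce}
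Let $\Ga$ be an aperture of $P$, and let $f\in L^2(\R^n)$ satisfy $\mR f(z,\cdot)=0$ for all $z\in\Ga$. Put $g_\lambda(\omega)=\hat f(\lambda\omega)$. Then, for almost every $\lambda>0$, we have $g_\lambda\in L^2(\Sp^{n-1})$ and $P^\lambda$ divides $Eg_\lambda$.
\end{prop}

\begin{proof}
The first claim follows from Plancherel's theorem. Take $\hat\varphi(\xi)=\eta(|\xi|)$ in (ii), where $\eta\in C_0^\infty(0,\infty)$. We get
$$\int_0^\infty\eta(\lambda)\,Eg_\lambda(\lambda z)\,\lambda^{n-1}\,d\lambda=0,\qquad z\in\Ga.$$
Hence, for each $z\in\Ga$, $Eg_\lambda(\lambda z)=0$ for almost every $\lambda$. Let $z$ run over a countable dense subset of $\Ga$. By continuity, for almost every $\lambda$ the function $Eg_\lambda$ vanishes on $\lambda\Ga$. This set is an aperture of $P^\lambda$, so Lemma~\ref{L:div}~i) applies.
\end{proof}

\begin{rem}\label{R:cone}
As in \cite{AVZ}, a homogeneous polynomial $P$ that has an aperture is exceptional if and only if it divides a nonzero homogeneous harmonic polynomial $Y$. Indeed, if $P$ divides $Eg\ne0$, take for $Y$ the lowest order term of the Taylor series of $Eg$. Conversely, by the Funk--Hecke formula, the spherical integrals of $Y(x)e^{-|x|^2}$ vanish for all centers at which $Y=0$.
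\end{rem}

Let $m\ge2$. We denote by $\mu=\mu(P)$ the least positive integer such that the derivatives of $P_m$ of order $\mu$ have no common zero in $\R^n\setminus0$. Thus $1\le\mu\le m$. The generic case is $\mu=1$, in which the cone $Z(P_m)$ is smooth away from its vertex. The case $\mu=m$ occurs only if $P_m$ is independent of some direction.\footnote{If $|\alpha|=m-1$, then $\partial^\alpha P_m(\xi)=\partial^\alpha(\xi\cdot\nabla P_m)$. So all these numbers vanish exactly when $\xi\cdot\nabla P_m\equiv0$.} When $\mu<m$, the {\bf asymptotic class} of $P$ is the affine space
$$\mA=\{P+Q:\ Q\mbox{ is a real polynomial},\ \deg Q<m-\mu\}.$$
For $\mu=1$, it consists of all real polynomials that agree with $P$ in degrees $m$ and $m-1$. Their zero sets approach each other at the rate $O(|x|^{-1})$.

\medskip

Put $\widetilde P=(\sum_\alpha|\partial^\alpha P|^2)^{1/2}$. The terms with $|\alpha|=\mu$ and $|\alpha|=m$ show that $\widetilde P(x)\ge c(1+|x|)^{m-\mu}$, with $c>0$ uniform on bounded subsets of $\mA$. If $Eg=PV$, then Lemma~\ref{L:div}~iii) gives
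\begin{equation}\label{E:V}
\int_{|x|<T}(1+|x|)^{2(m-\mu)}|V|^2\,dx\le CT\|g\|^2,\qquad T\ge1.
\end{equation}
Here and below, $\|\cdot\|$ is the $L^2$ norm on the sphere or on $\R^n$. Summing over dyadic annuli, we obtain
\begin{equation}\label{E:V2}
\big\|(1+|x|)^{m-\mu-1}V\big\|\le C\|g\|.
\end{equation}
The constants in \eqref{E:V} and \eqref{E:V2} are uniform on bounded subsets of $\mA$.

\medskip

Fix a real Schwartz function $\chi$ such that $\chi(0)=1$ and $\hat\chi$ is supported in the unit ball. For any function $\psi$, write $\psi_T(x)=\psi(x/T)$. The next proposition is the basis of all our uniqueness results. Its case b) is needed in Section~\ref{S:graph}.

\begin{prop}\label{P:flux}
Let $P$ be a real polynomial of degree $m\ge2$, and let $Eg=PV$ with $V$ entire. Let $Q$ be a polynomial such that either
\begin{itemize}
\item[a)] $\deg Q<m-\mu$, or
\item[b)] $Q=1$.
\end{itemize}
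Let $\psi$ be a Schwartz function with $\hat\psi$ supported in the unit ball. Then there is a constant $C$ such that, for all $h\in L^2(\Sp^{n-1})$ and $T\ge2$,
\begin{equation}\label{E:bound}
\Big|\int\chi_T\,QV\,\overline{\psi_T\,Eh}\,dx\Big|\le C\|h\|.
\end{equation}
Moreover, for all $h\in L^2(\Sp^{n-1})$,
\begin{equation}\label{E:flux}
\lim_{T\to\infty}\int\chi_T^2\,QV\,\overline{Eh}\,dx=0.
\end{equation}
\end{prop}

\begin{proof}[\bf Proof of Proposition~\ref{P:flux}]
Let $w_T$ be the Fourier transform of $\chi_TQV$. By Lemma~\ref{L:div}~ii), it is smooth and supported in $\{|\xi|\le1+1/T\}$. The Fourier transform of $\psi_TEh$ is supported in the shell
$$\Sigma_T=\{\xi:\ 1-1/T\le|\xi|\le1+1/T\},$$
and by \eqref{E:AH2} its norm is at most $CT^{1/2}\|h\|$. By Plancherel's theorem, \eqref{E:bound} will follow from
\begin{equation}\label{E:shell}
\int_{\Sigma_T}|w_T|^2\,d\xi\le\frac CT.
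\end{equation}

Consider case a). Then $|x||Q(x)|\le C(1+|x|)^{m-\mu}$, so \eqref{E:V} and the rapid decay of $\chi$ give
$$\|\nabla w_T\|^2=(2\pi)^n\big\||x|\chi_TQV\big\|^2\le CT.$$
The shell has width $2/T$, and $w_T$ vanishes on its outer boundary. Integrating along radii, we find $\int_{\Sigma_T}|w_T|^2\le CT^{-2}\|\nabla w_T\|^2$. This proves \eqref{E:shell}.

Consider case b). Then $P(i\partial)w_T$ is the Fourier transform of $\chi_TEg$. It is supported in $\Sigma_T$, and its squared norm is at most $CT$. On $\Sigma_T$, the weight $e^{2T|\xi|^2}$ is comparable to $e^{2T}$, uniformly in $T$. Lemma~\ref{L:Treves} with $\tau=T$ therefore gives
$$T^m\int_{\Sigma_T}|w_T|^2\,d\xi\le CT.$$
Since $m\ge2$, this proves \eqref{E:shell} again.

\medskip

We turn to \eqref{E:flux}. By \eqref{E:bound}, it is enough to treat a dense set of $h$. So let $h$ be smooth, with support in $\{\omega:P_m(\omega)\ne0\}$. Choose $\varepsilon>0$ such that the cone
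$$K=\{x:\ |P_m(x)|\ge\varepsilon|x|^m\}$$
contains $\pm\supp h$ in its interior. We claim that
$$M(x)=\sup_{1\le\theta\le2}|Q(x)V(x)\,Eh(\theta x)|$$
is integrable. Outside $K$, the function $Eh$ decays rapidly (see Appendix~\ref{A:Herglotz}) and $QV$ grows at most polynomially. In $K$ we use that $\deg Q\le m-2$ in both cases. For large $x\in K$ this gives $|QV|=|Q/P|\,|Eg|\le C|x|^{-2}|Eg|$, and so by \eqref{E:decay}
$$M(x)\le C|x|^{-2-(n-1)/2}\,|Eg(x)|.$$
By \eqref{E:AH} and the Cauchy--Schwarz inequality, the integral of the right side over $\{T<|x|<2T\}$ is $O(T^{-1})$. The claim follows.

Now let $1<\theta\le2$. The Fourier transform of $\chi_T(x)Eh(\theta x)$ is supported in $\{|\xi|\ge\theta-1/T\}$. For large $T$, this set does not meet $\supp w_T$, and hence
$$\int\chi_T^2(x)\,Q(x)V(x)\,\overline{Eh(\theta x)}\,dx=0.$$
Let first $T\to\infty$ and then $\theta\to1$. Dominated convergence gives $\int QV\,\overline{Eh}\,dx=0$. As this integral converges absolutely, \eqref{E:flux} follows.
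\end{proof}

\noindent{\bf Discussion 1.} The distribution $\hat V$ is supported in the unit ball, and it solves $P(i\partial)\hat V=0$ in the interior. Relation \eqref{E:flux} is a weak form of the boundary condition $Q(i\partial)\hat V=0$ on the sphere. If $P=|x|^2-\kappa$, then $\hat V$ is a Dirichlet eigenfunction of the ball with eigenvalue $\kappa$. Eigenfunctions with different eigenvalues are orthogonal, so only countably many $\kappa$ occur. For a general $P$, the boundary problem is not elliptic, and it is overdetermined if $m>2$ and $\mu=1$. Nevertheless, enough orthogonality survives to prove the following theorem.

\begin{theorem}\label{T:Main1}
Let $n\ge2$ and $m\ge2$.
\begin{itemize}
\item[a)] Every asymptotic class contains at most countably many exceptional polynomials.
\item[b)] If an asymptotic class contains a polynomial of the form $P_m(x-c)$, $c\in\R^n$, then none of its other members is exceptional.
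\item[c)] If $P$ is any real homogeneous polynomial of degree $m$ and $\kappa\in\R\setminus0$, then $P-\kappa$ is not exceptional.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{T:Main1}]
We begin with two statements about a single frequency. Let $\mA$ be an asymptotic class.

\medskip

\noindent{\bf Orthogonality.} Let $P,P^*\in\mA$, and suppose that $Eg=PV$ and $Eg^*=P^*V^*$ with $V,V^*$ entire. Then, for every real $Q$ with $\deg Q<m-\mu$,
\begin{equation}\label{E:orth}
\int(P^*-P)\,Q\,V^*\,\overline V\,dx=0.
\end{equation}
Indeed, the integral converges absolutely by \eqref{E:V2}. Since the polynomials are real, the integrand equals
$$Eg^*\,\overline{QV}-QV^*\,\overline{Eg}.$$
Multiply by $\chi_T^2$, integrate, and apply \eqref{E:flux} to each of the two terms.

\medskip

\noindent{\bf Isolation.} Let $P_k\to P$ in $\mA$, with $P_k\ne P$,\footnote{In this paragraph and in the proof of a), $k$ numbers the terms of a sequence.} and let $g_k\to g$ in $L^2(\Sp^{n-1})$. Suppose that $Eg_k=P_kV_k$ and $Eg=PV$ with $V_k,V$ entire. We claim that $g=0$.

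Fix a norm $|\cdot|$ on the polynomials of degree less than $m-\mu$, and put $Q_k=(P_k-P)/|P_k-P|$. After passing to a subsequence, $Q_k\to Q\ne0$. By \eqref{E:V2}, the sequence $Q_kV_k$ is bounded in $L^2(\R^n)$. It converges to $QV$ at every point outside $Z(P)$, and hence weakly in $L^2$. By \eqref{E:orth},
$$0=\int Q_kV_k\,\overline{QV}\,dx\longrightarrow\int|QV|^2\,dx.$$
Thus $V=0$, and $g=0$.

\medskip

\noindent{\bf Proof of a).} Suppose that $\mA$ has uncountably many exceptional members $P$. For each of them choose a nonzero $f_P\in L^2$ whose transform vanishes on an aperture of $P$. The pairs $(P,f_P)$ form an uncountable subset of the separable metric space $\mA\times L^2(\R^n)$, so one of them is not isolated. We obtain such pairs $(P_k,f_k)\to(P,f)$ with $P_k\ne P$.

Put $g_{k,\lambda}(\omega)=\hat f_k(\lambda\omega)$ and $g_\lambda(\omega)=\hat f(\lambda\omega)$. Then
$$\int_0^\infty\|g_{k,\lambda}-g_\lambda\|^2\lambda^{n-1}\,d\lambda\to0.$$
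Along a subsequence, $g_{k,\lambda}\to g_\lambda$ in $L^2(\Sp^{n-1})$ for almost every $\lambda$. Since $f\neq0$, we can choose such a $\lambda$ for which $g_\lambda\ne0$, and for which the conclusion of Proposition~\ref{P:reduce} holds for $f$ and all $f_k$. The polynomials $P_k^\lambda$ belong to the class of $P^\lambda$, differ from $P^\lambda$, and converge to it. This contradicts the isolation statement.

\medskip

\noindent{\bf Proof of b).} By a translation, assume that $c=0$. Suppose that $P\ne P_m$ is an exceptional member of the class, with aperture $\Ga$ and function $f$. The polynomials $P^\theta$, $\theta>0$, are distinct and belong to the same class. Each of them is exceptional, with aperture $\theta\Ga$ and function $f(\cdot/\theta)$. This contradicts a).

\medskip

\noindent{\bf Proof of c).} Choose orthogonal coordinates $x=(x',x'')\in\R^d\times\R^{n-d}$ such that $P$ depends only on $x'$ and $d$ is as small as possible. Let $Z'\subset\R^d$ be the zero set of $P-\kappa$. Suppose that $P-\kappa$ is exceptional, with function $f\in L^2(\R^n)$, $f\ne0$. The functions $f*e^{-s|\cdot|^2}$ are entire. By Lemma~\ref{L:div}~i), they vanish on all of $Z'\times\R^{n-d}$.

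We claim that some nonzero $F\in L^2(\R^d)$ satisfies
\begin{equation}\label{E:slice}
\int_{\R^d}F(y')\,e^{-s|z'-y'|^2}\,dy'=0,\qquad z'\in Z',\quad s>0.
\end{equation}
If $d=n$, take $F=f$. Otherwise, let $F_\eta(x')$ be the Fourier transform of $f$ in $x''$. For fixed $z'$ and $s$, the Fourier transform of $(f*e^{-s|\cdot|^2})(z',\cdot)$ is a Gaussian in $\eta$ times the integral in \eqref{E:slice} with $F=F_\eta$. So this integral vanishes for almost every $\eta$. By using a countable dense set of pairs $(z',s)$ and continuity, we see that $F_\eta$ satisfies \eqref{E:slice} for almost every $\eta$. Choose such an $\eta$ with $0\ne F_\eta\in L^2$.

If $d\ge2$, then \eqref{E:slice} says that $P-\kappa$ is exceptional in $\R^d$, with aperture $Z'$. But in $\R^d$ we have $\mu<m$, by the choice of $d$. So $P-\kappa$ lies in the class of $P$, contrary to b). If $d=1$, the existence of an aperture means that $P-\kappa$ has $m\ge2$ distinct real roots. By \eqref{E:slice}, $F$ is odd about each of them. Hence $F$ is periodic, which is impossible for a nonzero $L^2$ function.
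\end{proof}

\noindent{\bf Discussion 2.} We list some special cases.
\begin{itemize}
\item[a)] Suppose that $\mu=1$ and that $P$ has a center: $P(c-x)=\pm P(c+x)$. Then $P(c+x)$ has no terms of degree $m-1$. By Theorem~\ref{T:Main1}~b) and Remark~\ref{R:cone}, $P$ is exceptional only if $Z(P)$ is a harmonic cone.
\item[b)] Theorem~\ref{T:Main1}~c) needs no smoothness at infinity. It applies to $x_1x_2x_3=1$, for example. This surface is asymptotic to the union of the coordinate planes, which is not an injectivity set even for $C_0^\infty$.
\item[c)] If $P_m$ is not independent of any direction, then $P-\kappa$ is exceptional for at most countably many $\kappa\in\R$.
\end{itemize}

\section{Graphs and quadrics}\label{S:graph}
We now consider
\begin{equation}\label{E:graph}
P(x)=x_n-q(x_1,\dots,x_{n-1}),
\end{equation}
where $q$ is a real polynomial of degree $m\ge2$. It is irreducible, and every nonempty relatively open subset of $Z(P)$ is an aperture. Here $\mu=m$, so Theorem~\ref{T:Main1} does not apply. In this case, no single frequency can occur.

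\begin{prop}\label{P:graph}
Let $P$ be as in \eqref{E:graph} and $g\in L^2(\Sp^{n-1})$. If $P$ divides $Eg$, then $g=0$.
\end{prop}

\begin{proof}
Let $U=Eg=PV$. Since $\partial_nP=1$, we have $\partial_nU=V+P\partial_nV$. Therefore
$$2\re\big(V\,\overline{\partial_nU}\big)=2|V|^2+P\,\partial_n|V|^2=|V|^2+\partial_n\big(V\overline U\big).$$
Also $\partial_nU=Eh$, where $h=i\omega_ng$. We multiply by $\chi_T^2$ and integrate by parts:
$$\int\chi_T^2|V|^2\,dx=2\re\int\chi_T^2\,V\,\overline{Eh}\,dx+\frac2T\int\chi_T\,V\,\overline{(\partial_n\chi)_T\,Eg}\,dx.$$
Apply case b) of Proposition~\ref{P:flux}. As $T\to\infty$, the first term on the right tends to zero by \eqref{E:flux}, and the second by \eqref{E:bound}. By Fatou's lemma, $V=0$.
\end{proof}

\begin{theorem}\label{T:Main2}
Let $n\ge2$ and $1\le p\le2$.
\begin{itemize}
\item[a)] Every nonempty open piece of the graph of a real polynomial of degree at least two is an injectivity set for $L^p(\R^n)$.
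\item[b)] Let $\Ga$ be an aperture of an irreducible real polynomial $P$ of degree two. Then $\Ga$ fails to be an injectivity set for $L^p(\R^n)$ if and only if, for some $c\in\R^n$, the polynomial $P(c+\cdot)$ divides a nonzero homogeneous harmonic polynomial.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{T:Main2}]
If $P$ has the form \eqref{E:graph}, so does $\lambda^{1-m}P^\lambda$. Let $f\in L^2$ have zero data on an aperture. By Propositions~\ref{P:reduce} and \ref{P:graph}, $\hat f$ vanishes on almost every sphere centered at the origin. This proves a).

For b), we make a rigid motion and multiply $P$ by a constant. Then $P$ either has the form \eqref{E:graph}, or equals $P_2-\kappa$ with $\kappa\in\R$. By a) and Theorem~\ref{T:Main1}~c), uniqueness can fail only if $P=P_2$. The claim now follows from Remark~\ref{R:cone}, since the function used there belongs to every $L^p$.
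\end{proof}

\noindent{\bf Discussion 3.} For a paraboloid, $P(i\partial)\hat V=0$ is a Schr\"odinger equation in which $\xi_n$ is the time. Formally, the proof of Proposition~\ref{P:graph} is the conservation of mass for this equation in the unit ball with Dirichlet condition. The mass is zero because the sections of the ball are empty for $|\xi_n|>1$. Estimate \eqref{E:shell} has no room to spare when $m=2$. The next section shows that this is not a weakness of the method.

\section{Non-uniqueness beyond finite energy}\label{S:non}
Let $\ell\subset\R^n$ be an affine subspace and $F\in C_0^\infty(\R)$. For subspaces of a given dimension, two pairs $(\ell,z)$ with the same value of $\dist(z,\ell)$ are congruent. Hence
\begin{equation}\label{E:cyl}
\mR\big[F(\dist(\cdot,\ell)^2)\big](z,r)=\Psi\big(\dist(z,\ell)^2,r\big),
\end{equation}
where the continuous function $\Psi$ depends only on $F$, $n$ and $\dim\ell$. The function $F(\dist(\cdot,\ell)^2)$ does not decay along $\ell$. We gain decay by averaging over a family of subspaces.

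\medskip

Let $A_1,A_2,A_3$ be the Pauli matrices, viewed as real symmetric operators on $\C^2=\R^4$. They anticommute and satisfy $A_j^2=I$. The Hopf map $H(y)=(y\cdot A_jy)_{j=1}^3$ maps $\R^4$ onto $\R^3$, and $|H(y)|=|y|^2$.

\begin{theorem}\label{T:Main3}
In each of the following cases there is a nonzero bounded smooth function $f$, which belongs to weak $L^2$ and to $L^p$ for all $p>2$, such that $\mR f(z,\cdot)=0$ for all $z\in Z(P)$.
\begin{itemize}
\item[a)] $P(x)=x_3-x_1x_2$ on $\R^n$, $n\ge3$.
\item[b)] $P(y,w)=Y(H(y)-w)$ on $\R^4\times\R^3$, where $Y$ is any nonconstant real homogeneous harmonic polynomial on $\R^3$.
\end{itemize}
None of these polynomials is homogeneous about any point.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{T:Main3}]
The last claim holds because the top order part of $P$ is independent of $x_3$, respectively of $w$, while $P$ is not. Fix $F\in C_0^\infty(\R)$ with $F\ge0$, $F(0)>0$ and $\supp F\subset(-\varepsilon^2,\varepsilon^2)$, where $0<\varepsilon\le1/2$.

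\medskip

\noindent{\bf Proof of a).} Let first $n=3$. For $|\alpha|\le\pi/2$, the function
$$d_\alpha(x)^2=(x_2\cos\alpha-x_1\sin\alpha)^2+\big(x_3+\tfrac12\sin2\alpha\big)^2$$
is the squared distance from $x$ to a horizontal line. We have
$$d_\alpha(x)^2-d_{-\alpha}(x)^2=2\sin2\alpha\,(x_3-x_1x_2).$$
Define the smooth function
$$f(x)=\int_{-\pi/2}^{\pi/2}\sin2\alpha\;F\big(d_\alpha(x)^2\big)\,d\alpha.$$
By \eqref{E:cyl},
$$\mR f(z,r)=\int_{-\pi/2}^{\pi/2}\sin2\alpha\;\Psi\big(d_\alpha(z)^2,r\big)\,d\alpha.$$
If $z\in Z(P)$, the integrand is odd in $\alpha$, and the integral is zero.

At $x=(0,0,-1/2)$ we have $d_\alpha=(1-\sin2\alpha)/2$. Only those $\alpha$ with $\sin2\alpha>0$ contribute to $f(x)$, and $d_{\pi/4}=0$. So $f(x)>0$.

Next, $f(x)=0$ if $|x_3|\ge1$. The set of $\alpha$ with $|x_2\cos\alpha-x_1\sin\alpha|\le1/2$ has measure at most $C(1+|x_1|+|x_2|)^{-1}$. Therefore
$$|f(x)|\le\frac{C}{1+|x_1|+|x_2|}\,\mathbf 1_{\{|x_3|\le1\}}.$$
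The set $\{|f|>t\}$ thus has measure at most $Ct^{-2}$. As $f$ is bounded, it lies in $L^p$ for all $p>2$.

For $n>3$, multiply $f$ by a nonzero function in $C_0^\infty(\R^{n-3})$ of the remaining variables. The Gaussian integrals in (iii) factor, so they still vanish on $Z(P)$.

\medskip

\noindent{\bf Proof of b).} For $\alpha\in\Sp^2$, the operator $\pi_\alpha=\frac12(I+\sum\alpha_jA_j)$ is an orthogonal projection of rank two in $\R^4$. The squared distance from $(y,w)$ to the plane $\{\pi_\alpha y=0,\ w=\alpha/4\}$ is
$$d_\alpha^2=|\pi_\alpha y|^2+\Big|w-\frac\alpha4\Big|^2=\frac{|y|^2}2+|w|^2+\frac1{16}+\frac12\,\alpha\cdot\big(H(y)-w\big).$$
Put $f=\int_{\Sp^2}Y(\alpha)F(d_\alpha^2)\,d\sigma(\alpha)$. By \eqref{E:cyl}, a spherical integral of $f$ with center $(y,w)$ is the integral over $\Sp^2$ of $Y(\alpha)$ times a function of $\alpha\cdot(H(y)-w)$. By the Funk--Hecke formula, it vanishes whenever $Y(H(y)-w)=0$.

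Choose $\alpha_0\in\Sp^2$ with $Y(\alpha_0)\ne0$. At the point $(0,\alpha_0/4)$ we have $d_\alpha=|\alpha-\alpha_0|/4$. So $f$ is nonzero there if $\varepsilon$ is small.

Finally, $f=0$ if $|w|\ge1$. For $y\ne0$ we have
$$|\pi_\alpha y|=\frac{|y|}2\,\Big|\alpha+\frac{H(y)}{|H(y)|}\Big|,$$
so only a cap of radius $O(1/|y|)$ contributes to $f$. Hence $|f|\le C(1+|y|)^{-2}\mathbf 1_{\{|w|\le1\}}$. Since $y\in\R^4$, the set $\{|f|>t\}$ again has measure at most $Ct^{-2}$.
\end{proof}

\noindent{\bf Discussion 4.} Let $\Ga$ be any nonempty open piece of the paraboloid $x_3=x_1x_2$ in $\R^3$, possibly the whole surface.
\begin{itemize}
\item[a)] By Theorems~\ref{T:Main2} and \ref{T:Main3}, $\Ga$ is an injectivity set for $L^p$ if and only if $1\le p\le2$.
\item[b)] By duality, the Gaussians $e^{-s|x-z|^2}$ with $z\in\Ga$ and $s>0$ span a dense subspace of $L^q$ if $2\le q<\infty$, and they do not if $1\le q<2$.
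\item[c)] The conical description of non-injectivity sets cannot be extended to the range $2<p\le2n/(n-1)$ of \cite{ABK}, even for smooth quadrics.
\end{itemize}

\section{Concluding remarks}\label{S:Re}
Our results suggest that finite energy is the natural setting for the conjecture of Agranovsky and Quinto: every exceptional polynomial should be homogeneous about some point. The following questions remain.
\begin{itemize}
\item[1)] If an asymptotic class contains no cone, Theorem~\ref{T:Main1}~a) leaves a countable set of possible exceptions. We expect this set to be empty. Dilations do not preserve such a class, so the proof of b) does not apply to it.
\item[2)] When $\mu>1$, our classes fix more than the two top homogeneous parts of $P$. Does Theorem~\ref{T:Main1} hold for all perturbations of degree at most $m-2$?
\item[3)] We have found the critical exponent of one unbounded surface. For hyperboloids, we have only shown that it is at least $2$.
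\end{itemize}

\appendix
\section{Appendix}
Appendix~\ref{A:Herglotz} recalls standard estimates for Herglotz waves. Appendix~\ref{A:div} concerns division by polynomials, and Appendix~\ref{A:Treves} proves the form of Tr\`eves' inequality used above.

\subsection{Estimates for Herglotz waves}\label{A:Herglotz}
For $g\in L^2(\Sp^{n-1})$ and $T\ge1$, one has (see \cite{AH} and \cite[Theorem 7.1.26]{Ho})
\begin{equation}\label{E:AH}
\int_{|x|<T}|Eg|^2\,dx\le C_nT\|g\|^2.
\end{equation}
Summing over dyadic annuli, we get, for each Schwartz function $\psi$,
\begin{equation}\label{E:AH2}
\|\psi_TEg\|\le C_\psi T^{1/2}\|g\|.
\end{equation}
If $h\in C^\infty(\Sp^{n-1})$, the method of stationary phase \cite[Section 7.7]{Ho} gives
\begin{equation}\label{E:decay}
|Eh(x)|\le C(1+|x|)^{-(n-1)/2},\qquad x\in\R^n.
\end{equation}
The stationary points are $\omega=\pm x/|x|$. So $Eh$ decays faster than any power of $|x|$ in every closed cone that does not meet $\pm\supp h$.

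\subsection{Division by a polynomial}\label{A:div}
\begin{lemma}\label{L:div}
Let $P$ be a real polynomial of degree $m\geq1$.
\begin{itemize}
\item[i)] If an entire function $U$ vanishes on an aperture of $P$, then $U/P$ is entire.
\item[ii)] If $Eg=PV$ with $V$ entire, then $V$ grows at most polynomially on $\R^n$, and $\hat V$ is supported in the closed unit ball.
\item[iii)] In the situation of ii), with $C$ depending only on $n$ and $m$,
$$\int_{|x|<T}\widetilde P^2|V|^2\,dx\le CT\|g\|^2,\qquad T\ge1.$$
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $q$ be a real irreducible factor of $P$, and let $z$ be the point in the definition of an aperture. Then $q$ is irreducible over $\C$. Otherwise it would be a constant times a product of two conjugate polynomials, and $\nabla q$ would vanish at all its real zeros.

After renumbering the coordinates, the complex zero set of $q$ near $z$ is a graph $\zeta_n=\phi(\zeta')$, where $\phi$ is holomorphic and is real for real $\zeta'$. The function $U(\zeta',\phi(\zeta'))$ vanishes for real $\zeta'$, hence identically. The regular part of an irreducible complex algebraic hypersurface is connected and dense. So $U$ vanishes on the complex zero set of $q$, and thus on that of $P$. Since $P$ has no repeated factors, $U/P$ is holomorphic outside an algebraic set of codimension at least two. It is therefore entire.

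\medskip

ii) We use \cite[Theorem 7.3.2]{Ho}: if $\nu$ is a compactly supported distribution and $\hat\nu/P$ is entire, then $\hat\nu/P=\hat w$ for a compactly supported distribution $w$, and the supports of $w$ and $\nu$ have the same convex hull. Take $\nu=g(-\omega)\,d\sigma(\omega)$. Then $\hat\nu=Eg$, and $V=\hat w$ with $w$ supported in the closed unit ball.

\medskip

iii) For an entire function $\phi$ of one variable, put
$$M(\phi)=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\log|\phi(e^{it})|\,dt\Big).$$
This quantity is multiplicative. It is at least $|\phi(0)|$, and at most the quadratic mean of $\phi$ on the unit circle. If $q(s)=\sum_{k\le m}a_ks^k$, then Jensen's formula and Vieta's formulas give $|a_k|\le2^mM(q)$. Hence $|a_k\phi(0)|\le2^mM(q\phi)$.

Let $v$ be a real unit vector, and take $q(s)=P(x+sv)$ and $\phi(s)=V(x+sv)$. For $0\le k\le m$, we obtain
$$|(v\cdot\nabla)^kP(x)|^2\,|V(x)|^2\le C\int_0^{2\pi}|Eg(x+e^{it}v)|^2\,dt.$$
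For $|s|=1$, the function $Eg(\cdot+sv)$ is the Herglotz wave with density $e^{isv\cdot\omega}g$, whose norm is at most $3\|g\|$. By \eqref{E:AH}, the integral of the right side over $\{|x|<T\}$ is at most $CT\|g\|^2$. Finally, each $\partial^\alpha$ is a linear combination of finitely many operators $(v\cdot\nabla)^{|\alpha|}$.
\end{proof}

\subsection{Tr\`eves' inequality}\label{A:Treves}
The following estimate is due to Tr\`eves \cite{Tr}. We include the short proof.

\begin{lemma}\label{L:Treves}
Let $P$ be a real polynomial of degree $m$. There is $c>0$, depending only on $P_m$, such that for all $\tau>0$ and $w\in C_0^\infty(\R^n)$,
$$c\,\tau^m\int e^{2\tau|\xi|^2}|w|^2\,d\xi\le\int e^{2\tau|\xi|^2}|P(i\partial)w|^2\,d\xi.$$
\end{lemma}

\begin{proof}
Put $u=e^{\tau|\xi|^2}w$ and $B_j=i(\partial_j-2\tau\xi_j)$. The right side equals $\|P(B)u\|^2$. The operators $B_j$ commute with each other. Their formal adjoints $B_j^*=i(\partial_j+2\tau\xi_j)$ satisfy $[B_j^*,B_k]=4\tau\delta_{jk}$. By Leibniz' formula,
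$$P(B^*)P(B)=\sum_\alpha\frac{(4\tau)^{|\alpha|}}{\alpha!}\,(\partial^\alpha P)(B)\,(\partial^\alpha P)(B^*).$$
Consequently,
$$\|P(B)u\|^2=\sum_\alpha\frac{(4\tau)^{|\alpha|}}{\alpha!}\,\|(\partial^\alpha P)(B^*)u\|^2.$$
It remains to keep the terms with $|\alpha|=m$, in which $\partial^\alpha P$ is a constant.
\end{proof}

\end{document}
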